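\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@\z@{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\newtheorem*{conjn}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
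\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ss}{SS}
\DeclareMathOperator{\LJ}{LJ}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\title{Extremal parameters and intersections of local Arthur packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hazeltine, Liu, Lo and Zhang conjectured that, for any connected reductive $p$-adic group, the Arthur parameters whose packets contain a given representation have a greatest and a least member in the closure order. We disprove both assertions. For the microlocal packets of split adjoint groups, a greatest member need not exist in types $C_n$ ($n\geqslant 4$), $D_n$ ($n\geqslant 8$) and $E_8$, and a least member need not exist in type $F_4$. We also determine all intersections of Arthur packets for the inner forms of $\GL_n$: the packets containing a given representation are indexed by domino tilings. For these groups the parameters in question can be pairwise incomparable and arbitrarily numerous.
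\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\paragraph{Motivation} Let $G$ be a connected reductive group over a $p$-adic field $F$. The local components of discrete automorphic representations are expected to fall into finite sets $\Pi_\psi$, the \emph{Arthur packets}, indexed by Arthur parameters $\psi$ (see \cite{Art89}, and \cite{Art13} for classical groups). Unlike $L$-packets, these sets overlap. One would therefore like to describe, for an irreducible representation $\pi$ of $G(F)$, the set
\begin{equation*}
    \Psi(\pi):=\{\psi:\pi\in\Pi_\psi\},
\end{equation*}
and to know whether it has a preferred element, which could be called the Arthur parameter of $\pi$.

There is a natural way to look for one. By the Jacobson--Morozov theorem, the $L$-parameters with a fixed infinitesimal parameter correspond to the orbits of their monodromy operators in a vector space, so they are partially ordered by inclusion of orbit closures. An Arthur parameter $\psi$ is determined by its associated $L$-parameter $\phi_\psi$, and so $\Psi(\pi)$ inherits this \emph{closure order}.

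\begin{conjn}[{\cite[Conjecture 1.4]{HLLZ}, see also \cite[Conjecture 8.4]{HLL26}}] Assume that $G$ has a theory of local Arthur packets. Let $\pi$ be an irreducible representation of $G(F)$ with $L$-parameter $\phi_\pi$, and suppose that $\Psi(\pi)$ is non-empty. Then,
\begin{enumerate}
    \item $\phi_\pi\geqslant\phi_\psi$ for all $\psi$ in $\Psi(\pi)$,
    \item $\Psi(\pi)$ has a greatest element $\psi^{\max}(\pi)$,
    \item $\Psi(\pi)$ has a least element $\psi^{\min}(\pi)$.
\end{enumerate}
\end{conjn}

For $\Sp_{2n}$ and split $\SO_{2n+1}$ the set $\Psi(\pi)$ was determined in \cite{Ato} and \cite{HLL22}, building on work of M{\oe}glin and Xu, and the conjecture was proved in \cite{HLLZ}. The case of the full even orthogonal groups was recently established in \cite{HLL26}. Part (1) is also the subject of \cite{OC26}. In this article we show that parts (2) and (3) are false.

\medskip

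\paragraph{Statement of main results} Our first two results concern unipotent representations of split adjoint groups. Here $\Pi_\psi$ means the microlocal packet of \cite{Vog} and \cite{CFMMX}, the $p$-adic counterpart of the packet of \cite{ABV} (see Definition \ref{defn:packet}). This definition is uniform in $G$, and it recovers Arthur's packets for classical groups by \cite{CHL}.

\begin{thmi}[{see Theorem \ref{thm:no-max}}]\label{thmi:max} Let $G$ be split and adjoint of type $C_n$ with $n\geqslant 4$, of type $D_n$ with $n\geqslant 8$, or of type $E_8$. Then, $G(F)$ has an irreducible unipotent representation $\pi$ such that $\Psi(\pi)$ has at least two maximal elements.
\end{thmi}

\begin{thmi}[{see Theorem \ref{thm:no-min}}]\label{thmi:min} Let $G$ be split of type $F_4$. Then, $G(F)$ has an irreducible unipotent representation $\pi$ such that $\Psi(\pi)$ has exactly two minimal elements.
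\end{thmi}

For Theorem \ref{thmi:max} we find an orbit which does not come from an Arthur parameter, but which has two boundary components that do. For Theorem \ref{thmi:min} we apply the Fourier transform to a sheaf whose singular support involves two comparable orbits with incomparable duals. The second example lives at the infinitesimal parameter attached to the nilpotent orbit $F_4(a_3)$, where the characteristic cycles have been computed by Barchini and L\H{o}rincz \cite{BL}. We claim no novelty for the small part of that computation which we need, and we give a direct proof of it.

Our last result does not involve microlocal packets. Let $D$ be a central division algebra over $F$ of dimension $d^2>1$. The Arthur packets of $\GL_m(D)$ come from the discrete automorphic spectrum, through Badulescu's extension of the Jacquet--Langlands correspondence \cite{Bad}. Starting from the transfer formulas of \cite{Tad06} and \cite{Bad}, we compute $\Psi(\pi)$ for every $\pi$.

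\begin{thmi}[{see Theorem \ref{thm:tilings} and Corollary \ref{cor:antichain}}]\label{thmi:tilings} If $\pi$ is an irreducible representation of $\GL_m(D)$, then $\Psi(\pi)$ is empty or is in explicit bijection with a product of sets of domino tilings. For every $k\geqslant 1$ there is an irreducible representation $\pi$ of $\GL_{4dk}(D)$ such that $\Psi(\pi)$ consists of $2^k$ pairwise incomparable parameters.
\end{thmi}

For instance, if $D$ is a quaternion algebra, then some representation of $\GL_8(D)$ lies in the packets of
\begin{equation*}
    (S_4\boxtimes S_3)\oplus(S_1\boxtimes S_4)\qquad\text{and}\qquad (S_3\boxtimes S_4)\oplus(S_4\boxtimes S_1)
\end{equation*}
and in no others. These two parameters are incomparable, so (2) and (3) fail at once. We also characterize the representations of $\GL_m(D)$ which lie in some Arthur packet by a system of linear inequalities (see Corollary \ref{cor:hall}).

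\medskip

\paragraph{Future directions} We do not decide (2) or (3) in types $E_6$ and $E_7$. Also, the two maximal parameters in Theorem \ref{thmi:max} are exchanged by an outer automorphism of the Lie algebra of a centralizer in the dual group. One may ask whether (2) holds for quasi-split groups up to such automorphisms. No modification of this kind can account for Theorem \ref{thmi:min} or Theorem \ref{thmi:tilings}.

\medskip

\paragraph{Notation and conventions}

\begin{itemize}
    \item $F$ is a finite extension of $\mathbb{Q}_p$ with residue field of size $q$ and Weil group $W_F$, and we write the norm character of $W_F$ as $\|w\|=q^{v(w)}$,
    \item every group $G$ below is an inner form of a split group, so parameters take values in the complex dual group $\wh{G}$, and they are considered up to $\wh{G}$-conjugacy,
    \item $S_a$ is the irreducible representation of $\SL_2(\C)$ of dimension $a$,
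    \item $\mf{sl}_2$-triples are allowed to be zero,
    \item sheaves have complex coefficients, and $\Ss$ denotes singular support.
\end{itemize}

\section{Some preliminaries on parameters and packets}

In this section we recall the closure order and the microlocal packets, and we collect the facts on singular supports used in \S\ref{s:max} and \S\ref{s:min}.

\subsection{The closure order}

Let $\phi\colon W_F\times\SL_2(\C)\to\wh{G}$ be a Frobenius semi-simple $L$-parameter. Put $d_w=\mathrm{diag}(\|w\|^{1/2},\|w\|^{-1/2})$. The \emph{infinitesimal parameter} of $\phi$ is $\lambda(w)=\phi(w,d_w)$. The centralizer $H_\lambda$ of $\lambda$ in $\wh{G}$ acts with finitely many orbits on
\begin{equation*}
    V_\lambda:=\{x\in\mathrm{Lie}(\wh{G}):\Ad(\lambda(w))x=\|w\|x\text{ for all }w\in W_F\}.
\end{equation*}
Let $C_\phi$ be the orbit of the monodromy operator $d\phi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. By the Jacobson--Morozov theorem for parameters (see \cite[Proposition 2.2]{GR} and \cite[\S4]{Vog}), the map $\phi\mapsto C_\phi$ is a bijection from the $L$-parameters with infinitesimal parameter $\lambda$ to the $H_\lambda$-orbits in $V_\lambda$. For two such parameters we write $\phi\geqslant\phi'$ if $\ov{C_\phi}$ contains $C_{\phi'}$.

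An \emph{Arthur parameter} is a continuous homomorphism $\psi\colon W_F\times\SL_2(\C)\times\SL_2(\C)\to\wh{G}$ which is bounded on the first factor and algebraic on the other two. Set $\phi_\psi(w,g)=\psi(w,g,d_w)$ and $C_\psi=C_{\phi_\psi}$. The map $\psi\mapsto\phi_\psi$ is injective (see \cite[\S3]{CFMMX}), and we write $\psi\geqslant\psi'$ if $\phi_\psi\geqslant\phi_{\psi'}$. An orbit is \emph{of Arthur type} if it equals $C_\psi$ for some $\psi$.

\subsection{Parameters attached to gradings}\label{ss:gradings}

Until the end of \S\ref{s:min} we assume that $G$ is split, simple and adjoint, so that $\wh{G}$ is simply connected. Let $\tau$ be an element of finite order of $\wh{G}$, and let $\mf{j}$ be the Lie algebra of its centralizer. Let $\nu\in[\mf{j},\mf{j}]$ be a semi-simple element such that $\ad(\nu)$ has integer eigenvalues on $\mf{j}$, and write $\mf{j}=\bigoplus_i\mf{j}_i$ for the resulting grading. To $(\tau,\nu)$ we attach the unramified infinitesimal parameter
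\begin{equation*}
    \lambda(w)=\tau^{v(w)}\exp(\log\|w\|\cdot\nu).
\end{equation*}
Then $V_\lambda=\mf{j}_1$ and $\mathrm{Lie}(H_\lambda)=\mf{j}_0$. The group $H_\lambda$ is the centralizer of a single semi-simple element of a simply connected group, so it is connected by \cite[Theorem 8.1]{Ste}.

\begin{lem}\label{lem:triples} An orbit $C\subseteq V_\lambda$ is of Arthur type if and only if there are commuting $\mf{sl}_2$-triples $(e_1,h_1,f_1)$ and $(e_2,h_2,f_2)$ in $\mf{j}$ with $e_1\in C$ and $h_1+h_2=2\nu$.
\end{lem}
\begin{proof} Given such triples, integrate them to $\SL_2(\C)\times\SL_2(\C)$ and send $w\in W_F$ to $\tau^{v(w)}$. This is an Arthur parameter with orbit $C$. Conversely, suppose that $\phi_\psi$ has infinitesimal parameter $\lambda$, and let $(e_i,h_i,f_i)$ be the triples defined by $\psi$. Then
\begin{equation*}
    \lambda(w)=\psi(w,1,1)\exp\left(\log\|w\|\cdot\tfrac{1}{2}(h_1+h_2)\right)
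\end{equation*}
expresses $\lambda(w)$ as a commuting product of an elliptic and a hyperbolic element. Such an expression is unique. Hence $\psi(w,1,1)=\tau^{v(w)}$, so that the triples lie in $\mf{j}$, and $h_1+h_2=2\nu$.
\end{proof}

\subsection{Microlocal packets}

By \cite{Lus}, the irreducible unipotent representations $\pi$ of $G(F)$ are in bijection with the conjugacy classes of pairs $(\lambda,\mc{P}_\pi)$. Here $\lambda$ is an unramified infinitesimal parameter, and $\mc{P}_\pi$ is a simple $H_\lambda$-equivariant perverse sheaf on $V_\lambda$ on which $Z(\wh{G})$ acts trivially. Our results do not depend on the normalization of this bijection.

For an orbit $C$ let $\Lambda_C\subseteq V_\lambda\times V_\lambda^\ast$ be the closure of its conormal bundle. The singular support of an equivariant perverse sheaf is a union of sets $\Lambda_C$, where each $C$ lies in the support of the sheaf. The singular support of $\IC(C,\mc{L})$ always contains $\Lambda_C$.

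\begin{defn}[{cf.\@ \cite[\S8]{Vog} and \cite{CFMMX}}]\label{defn:packet} The representation $\pi$ attached to $(\lambda,\mc{P}_\pi)$ belongs to $\Pi_\psi$ if $\phi_\psi$ has infinitesimal parameter $\lambda$ and $\Lambda_{C_\psi}\subseteq\Ss(\mc{P}_\pi)$.
\end{defn}

We shall verify this condition by means of two standard local models.

\begin{lem}\label{lem:models} Let $\mc{K}$ be one of the following perverse sheaves on $\C^n$:
\begin{enumerate}
    \item the intersection complex of the rank one local system on $(\C^\times)^n$ generated by $\sqrt{z_1\cdots z_n}$,
    \item for $n=3$, the intersection complex of the cone $z_1z_3=z_2^2$.
\end{enumerate}
Let $\mc{P}$ be a perverse sheaf on a complex manifold. Suppose that it is supported on a closed submanifold identified with a neighborhood of $M\times\{0\}$ in $M\times\C^n$, for some manifold $M$, and that there it is a shift of the pullback of $\mc{K}$. Then, $\Ss(\mc{P})$ contains the conormal bundle of $M\times\{0\}$.
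\end{lem}
\begin{proof} Singular support is compatible with closed embeddings and smooth pullbacks (see \cite[\S5.4]{KS}). So it suffices to show that $\Ss(\mc{K})$ contains $T_0^\ast\C^n$. In case (1) this holds for $n=1$, as $\mc{K}$ is not locally constant at $0$, and it follows for all $n$ by taking external products. In case (2) the cone is $\C^2/\{\pm1\}$, so $\mc{K}$ is a shifted constant sheaf on it. The Milnor fiber at $0$ of a general linear form $\ell$ on the cone is homotopy equivalent to a smooth conic minus two points, hence to a circle. The vanishing cycles of $\mc{K}$ along $\ell$ are thus non-zero at $0$, and so $d\ell\in\Ss(\mc{K})$. As $\Ss(\mc{K})$ is closed, it contains $T_0^\ast\C^n$.
\end{proof}

\subsection{The Fourier transform}\label{ss:fourier}

Let $\lambda$ be as in \S\ref{ss:gradings}. As $\nu$ acts on $V_\lambda$ by the identity, all orbits and all equivariant sheaves on $V_\lambda$ and $V_\lambda^\ast$ are conic. For an orbit $O\subseteq V_\lambda^\ast$ we may also view $\Lambda_O$ as a subset of $V_\lambda\times V_\lambda^\ast$. By \cite{Pya} one has $\Lambda_O=\Lambda_{O^\ast}$ for a unique orbit $O^\ast\subseteq V_\lambda$. It is the orbit of a general conormal vector at any point of $O$, and its closure contains every conormal vector to $O$.

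The Fourier transform takes a simple equivariant perverse sheaf on $V_\lambda^\ast$ to a simple equivariant perverse sheaf on $V_\lambda$ with the same singular support in $V_\lambda\times V_\lambda^\ast$ (see \cite{Bry}, or \cite[\S5.5 and \S10.3]{KS}).

\section{Representations with no greatest parameter}\label{s:max}

In this section we prove Theorem \ref{thmi:max}. We first study a grading of $\mf{so}_{8k}$ for $k\in\{1,2\}$, and then realize it in the relevant dual groups.

\subsection{A graded orthogonal space}

Let $E=\bigoplus_{i=-2}^2E_i$ be a graded complex vector space with
\begin{equation*}
    \dim E_{\pm2}=k,\qquad \dim E_{\pm1}=\dim E_0=2k.
\end{equation*}
Equip it with a non-degenerate symmetric form which pairs $E_i$ with $E_{-i}$, and let $\nu\in\mf{so}(E)$ act by $i$ on $E_i$. The centralizer of $\nu$ in $\SO(E)$ is
\begin{equation*}
    H_k:=\GL(E_2)\times\GL(E_1)\times\SO(E_0).
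\end{equation*}
An element of degree one of $\mf{so}(E)$ has the form
\begin{equation*}
    E_{-2}\xrightarrow{-a^t}E_{-1}\xrightarrow{-b^t}E_0\xrightarrow{\ b\ }E_1\xrightarrow{\ a\ }E_2,
\end{equation*}
so we identify the space $V_k$ of such elements with the space of pairs $(a,b)$. Define
\begin{equation*}
    Z:=\{(a,b)\in V_k: ab=0,\ \rk b\leqslant k\},\qquad Y:=\{(a,b)\in Z:\rk a=\rk b=k\}.
\end{equation*}
Then $Z$ is closed in $V_k$, and $Y$ is open in $Z$. A point of $Y$ is a surjection $a$ together with a surjection $b\colon E_0\to\ker a$, so $Y$ is smooth. On $Y$ we put
\begin{equation*}
    \gamma(a,b):=bb^t\in\Sym^2(\ker a),\qquad Y_r:=\{(a,b)\in Y:\rk\gamma(a,b)=r\}.
\end{equation*}

\begin{lem}\label{lem:Y} The following statements hold.
\begin{enumerate}
    \item After locally trivializing the bundle $\ker a$, the map $\gamma\colon Y\to\Sym^2\C^k$ is a submersion.
    \item For $1\leqslant r\leqslant k$ the set $Y_r$ is one $H_k$-orbit. The set $Y_0$ is the union of two orbits $C^+$ and $C^-$, which are exchanged by any reflection of $E_0$.
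\end{enumerate}
\end{lem}
\begin{proof} With $a$ fixed, the derivative of $\gamma$ at $b$ is $\beta\mapsto\beta b^t+b\beta^t$. As $b$ is onto $\ker a$, the tensor $\beta b^t$ is arbitrary, and (1) follows.

The group $\GL(E_2)\times\GL(E_1)$ is transitive on the surjections $a$, and the stabilizer of $a$ maps onto $\GL(\ker a)$. Hence the $H_k$-orbits in $Y$ correspond to the $\SO(E_0)$-orbits of the $k$-dimensional subspaces $R=\im(b^t)$ of $E_0$. The rank of $\gamma$ is the rank $r$ of the form on $R$. By Witt's theorem $\mathrm{O}(E_0)$ is transitive on the subspaces with a given $r$. If $r>0$ then $R$ is preserved by the reflection in one of its anisotropic vectors, so $\SO(E_0)$ is transitive too. If $r=0$ we get the two families of maximal isotropic subspaces.
\end{proof}

\begin{lem}\label{lem:Y-arthur} Let $x$ be a point of $Y_r$. There are commuting $\mf{sl}_2$-triples in $\mf{so}(E)$ with $e_1=x$ and $h_1+h_2=2\nu$ if and only if $r=0$.
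\end{lem}
\begin{proof} Decompose $E$ into graded Jordan blocks for $x=(a,b)$. Since $ab=0$, the number of blocks occupying exactly the degrees $\{1,2\}$ is $\rk a=k$, and the number occupying exactly the degrees $\{0,1\}$ is $\rk b-\rk bb^t=k-r$.

Suppose that the triples exist, and write $E=\bigoplus_jS_j\boxtimes M_j$ as a representation of $\mf{sl}_2\times\mf{sl}_2$. The number of blocks occupying exactly the degrees $\{i,i+1\}$ is the multiplicity of the weight $2i+1$ in $M_2$. In any representation of $\mf{sl}_2$ the weight $1$ has at least the multiplicity of the weight $3$. Thus $k-r\geqslant k$, and $r=0$.

Conversely, the representation $(S_2\boxtimes S_4)^{\oplus k}$ is orthogonal, as $S_2$ and $S_4$ are both symplectic. With the grading given by $\frac{1}{2}(h_1+h_2)$, it is isomorphic to $E$ as a graded orthogonal space. The operator $e_1$ has square zero, and has rank $k$ on each of $E_0$ and $E_1$. Hence it lies in $Y_0$. By Lemma \ref{lem:Y}, conjugating by $H_k$ and by a reflection of $E_0$ produces every point of $Y_0$.
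\end{proof}

\subsection{Two perverse sheaves}

When $k=1$, the set of triples $(a,b,u)$ with $(a,b)\in Y_1$ and $u$ a vector of norm $1$ in the line $\im(b^t)$ is an $H_1$-equivariant double cover of $Y_1$. Let $\mc{L}$ be the associated equivariant local system of rank one. We set
\begin{equation*}
    \mc{P}_1:=\IC(Y_1,\mc{L})\quad\text{on }V_1,\qquad \mc{P}_2:=\IC(Y_1,\C)\quad\text{on }V_2.
\end{equation*}

\begin{prop}\label{prop:SS-Y} For $k\in\{1,2\}$ the set $\Ss(\mc{P}_k)$ contains $\Lambda_{C^+}$ and $\Lambda_{C^-}$.
\end{prop}
\begin{proof} Near a point of $C^\pm$ the sheaf $\mc{P}_k$ is supported on $Y$. By Lemma \ref{lem:Y} we may locally identify $Y$ with $M\times\Sym^2\C^k$ in such a way that $\gamma$ is the second projection. Then $M\times\{0\}$ is open in $C^\pm$.

If $k=1$ then $\gamma$ is the norm of a local generator of $\im(b^t)$, so $\mc{L}$ is generated by $\sqrt{\gamma}$ on $Y_1=\{\gamma\ne0\}$. This is case (1) of Lemma \ref{lem:models}. If $k=2$ then $\ov{Y_1}$ is locally the product of $M$ with the cone of singular symmetric $2\times2$ matrices, which is case (2). As $C^\pm$ is irreducible, the claim follows.
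\end{proof}

\subsection{Passage to $p$-adic groups}

\begin{thm}\label{thm:no-max} Let $G$ be split and adjoint of type $C_n$ with $n\geqslant 4$, of type $D_n$ with $n\geqslant 8$, or of type $E_8$. Then, there is an irreducible unipotent representation $\pi$ of $G(F)$ such that $\Psi(\pi)$ has two distinct maximal elements.
\end{thm}
\begin{proof} Choose $k$ and $\tau$ as follows.
\begin{itemize}
    \item In type $C_n$ take $k=1$, and let $\tau\in\Spin_{2n+1}$ lift $\mathrm{diag}(-1_8,1_{2n-7})$.
    \item In type $D_n$ take $k=2$, and let $\tau\in\Spin_{2n}$ lift $\mathrm{diag}(-1_{16},1_{2n-16})$.
    \item In type $E_8$ take $k=2$, and let $\tau$ be an involution with centralizer of type $D_8$.
\end{itemize}
In each case $\mf{j}$ is a direct sum of ideals $\mf{so}(E)\oplus\mf{j}'$. Let $\lambda$ be attached to $(\tau,\nu)$ as in \S\ref{ss:gradings}. Then $V_\lambda=V_k$. As $H_\lambda$ is connected, it has the same image in $\GL(V_k)$ as $H_k$. In particular $C^+$ and $C^-$ are distinct $H_\lambda$-orbits.

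If $k=1$ then $H_\lambda$ acts through a homomorphism $H_\lambda\to H_1$ induced by $\Spin_{2n+1}\to\SO_{2n+1}$, which kills $Z(\wh{G})$. If $k=2$ then the local system defining $\mc{P}_k$ is the trivial one. In both cases $\mc{P}_k$ is a simple $H_\lambda$-equivariant perverse sheaf with trivial action of $Z(\wh{G})$. So $\mc{P}_k=\mc{P}_\pi$ for an irreducible unipotent representation $\pi$ of $G(F)$.

By Lemma \ref{lem:triples} and Lemma \ref{lem:Y-arthur}, applied after projecting triples to $\mf{so}(E)$, the orbits of Arthur type in $Y$ are exactly $C^+$ and $C^-$. Let $\psi^+$ and $\psi^-$ be the corresponding Arthur parameters. They lie in $\Psi(\pi)$ by Proposition \ref{prop:SS-Y}.

Suppose that $\psi\in\Psi(\pi)$ and $\psi\geqslant\psi^\pm$. The orbit $C_\psi$ lies in the support of $\mc{P}_k$, and hence in $Z$. Its closure meets the open subset $Y$ of $Z$, so $C_\psi\subseteq Y$. Thus $C_\psi$ is $C^+$ or $C^-$. These two orbits have the same dimension, so $\psi=\psi^\pm$. Hence $\psi^+$ and $\psi^-$ are both maximal.
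\end{proof}

\begin{rem} This is consistent with \cite{HLLZ} and \cite{HLL26}. For $\Sp_{2n}$ and $\mathrm{O}_{2n}$ the relevant centralizer is disconnected and induces a reflection of $E_0$, so $C^+$ and $C^-$ give the same parameter.
\end{rem}

\section{A representation with no least parameter}\label{s:min}

In this section $G$ is split of type $F_4$, and we prove Theorem \ref{thmi:min}.

\subsection{Pairs of conics}

Take $\tau=1$, and let $\nu$ be the fundamental coweight dual to $\alpha_2$, the long simple root adjacent to a short one. Then $[\mf{j}_0,\mf{j}_0]=\mf{sl}_2\times\mf{sl}_3$, where the first factor has long roots and the second has short roots, and
\begin{equation*}
    V:=V_\lambda=\mf{j}_1\simeq\C^2\otimes\Sym^2\C^3.
\end{equation*}
The group $H_\lambda$ has the same image in $\GL(V)$ as $\GL_2\times\GL_3$.

We regard $A=(A_1,A_2)\in V$ and $B=(B_1,B_2)\in V^\ast$ as pairs of symmetric $3\times3$ matrices, with pairing $\tr(A_1B_1+A_2B_2)$. We write the $A_i$ as quadratic forms in $x,y,z$ and the $B_i$ as quadratic forms in the dual variables $X,Y,Z$. Differentiating the actions of $\GL_2$ and $\GL_3$, we see that $A$ is conormal to the orbit of $B$ at $B$ if and only if
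\begin{equation}\label{eq:conormal}
    \tr(A_iB_j)=0\ \text{ for all }i,j,\qquad A_1B_1+A_2B_2=0.
\end{equation}
Let $C_1$ and $C_2$ be the orbits in $V$ of $(yz,xz)$ and $(z^2,xy)$ respectively.

\begin{lem}\label{lem:incomparable} Neither of $C_1$ and $C_2$ lies in the closure of the other.
\end{lem}
\begin{proof} The condition that $A_1$ and $A_2$ have a common linear factor is closed. It holds on $C_1$ and fails on $C_2$. The condition that some non-trivial combination of $A_1$ and $A_2$ has rank at most one is closed. It holds on $C_2$ and fails on $C_1$.
\end{proof}

\begin{lem}\label{lem:F4-arthur} The orbits $C_1$ and $C_2$ are of Arthur type.
\end{lem}
\begin{proof} Normalize the invariant form so that long roots have norm $2$. The monomials in the first (resp.\@ second) entry of $V$ are root vectors for the roots $c+a+w_i+w_j$ (resp.\@ $c-a+w_i+w_j$). Here $c$ is the central weight, $\pm a$ are the weights of $\C^2$, and $w_1,w_2,w_3$ are the weights of $x,y,z$, which sum to zero. The vectors $c$ and $a$ are orthogonal to each other and to the $w_i$. As $2a$ and $c+a+2w_1$ are long roots and $w_i-w_j$ is short, we have
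\begin{equation*}
    (a,a)=\tfrac12,\qquad (w_i,w_i)=\tfrac13,\qquad (w_i,w_j)=-\tfrac16\ \ (i\ne j),\qquad (c,c)=\tfrac16.
\end{equation*}
Consider the following sets of roots of degree one:
\begin{equation*}
\begin{array}{c|c|c}
 & \Sigma_1 & \Sigma_2\\ \hline
C_1 & \{c+a-w_1,\ c-a-w_2\} & \{c+a+2w_1,\ c-a+2w_2\}\\
C_2 & \{c+a+2w_3,\ c-a-w_3\} & \{c+a+2w_1,\ c+a+2w_2\}
\end{array}
\end{equation*}
In each row $\Sigma_1$ consists of the roots of the two monomials defining the orbit, and $\Sigma_2$ consists of long roots orthogonal to $\Sigma_1$. So $\Sigma_1\cup\Sigma_2$ is a basis of the dual of the Cartan subalgebra, and $\beta\pm\beta'$ is not a root for $\beta\in\Sigma_1$ and $\beta'\in\Sigma_2$. The difference of the two elements of $\Sigma_i$ is not a root either, since its norm is $3$ or $6$ in the first row and $5$ or $4$ in the second.

Choose root vectors with $[e_\beta,e_{-\beta}]=\beta^\vee$, taking the given monomials for $\beta\in\Sigma_1$. Put
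\begin{equation*}
    e_i=\sum_{\beta\in\Sigma_i}e_\beta,\qquad h_i=\sum_{\beta\in\Sigma_i}n_\beta\beta^\vee,\qquad f_i=\sum_{\beta\in\Sigma_i}n_\beta e_{-\beta},
\end{equation*}
where the $n_\beta$ are determined by requiring $\beta(h_i)=2$ for $\beta\in\Sigma_i$. By the previous paragraph these are commuting $\mf{sl}_2$-triples. Every root in $\Sigma_1\cup\Sigma_2$ takes the value $2$ on $h_1+h_2$, so $h_1+h_2=2\nu$. We conclude by Lemma \ref{lem:triples}.
\end{proof}

\subsection{A sheaf on the dual space}

Let $\mc{X}\subseteq V^\ast$ be the closed set of pairs $B$ such that $B_1$ and $B_2$ have a non-zero common kernel. Up to the action of $\GL_3$ these are the pairs of binary forms in $X$ and $Y$. Sorting them by their span, we see that $\mc{X}$ consists of five orbits, with representatives
\begin{equation*}
    (X^2,Y^2),\qquad (X^2+Y^2,0),\qquad (X^2,2XY),\qquad (X^2,0),\qquad (0,0).
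\end{equation*}
Call the first two orbits $O_1$ and $O_2$.

\begin{lem}\label{lem:duals} One has $O_1^\ast=C_1$ and $O_2^\ast=C_2$. For every orbit $O$ in $\mc{X}$, the closure of $O^\ast$ contains $C_1$ or $C_2$.
\end{lem}
\begin{proof} We solve \eqref{eq:conormal}. For $B=(X^2,Y^2)$ the solutions are the pairs with $A_1\in\langle yz,z^2\rangle$ and $A_2\in\langle xz,z^2\rangle$, and a general such pair lies in $C_1$.

For $B=(X^2+Y^2,0)$ the solutions are the pairs with $A_1\in\langle z^2\rangle$ such that the coefficients of $x^2$ and $y^2$ in $A_2$ sum to zero. For a general such pair $A_1\ne0$ and $A_2|_{z=0}$ is non-degenerate. Completing the square in $A_2$ and subtracting a multiple of $A_1$, we find that it lies in $C_2$.

Finally, $(xz,-yz)\in C_1$ is a solution for $B=(X^2,2XY)$, and $(z^2,xy)\in C_2$ is a solution for $B=(X^2,0)$ and for $B=0$.
\end{proof}

The pencil spanned by a point of $O_1$ has exactly two members of rank one. The choice of one of them defines an $H_\lambda$-equivariant double cover of $O_1$, and thus an equivariant local system $\mc{M}$ of rank one. Set $\mc{Q}:=\IC(O_1,\mc{M})$.

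\begin{prop}\label{prop:SS-Q} The set $\Ss(\mc{Q})$ contains $\Lambda_{O_1}$ and $\Lambda_{O_2}$.
\end{prop}
\begin{proof} Only $\Lambda_{O_2}$ needs an argument. We work near the point $(XY,0)$ of $O_2$. If $B\in\mc{X}$ is close to it, then $B_1$ has rank two, and $\ker B_1\subseteq\ker B_2$. We may therefore write
\begin{equation*}
    B_1=\ell_1\ell_2,\qquad B_2=z_1\ell_1^2+z_0\ell_1\ell_2+z_2\ell_2^2,
\end{equation*}
where the linear forms $\ell_1$ and $\ell_2$ depend holomorphically on $B_1$. This identifies $\mc{X}$ locally with a submanifold $M\times\C^2$, where $M$ has coordinates $(B_1,z_0)$ and $\C^2$ has coordinates $(z_1,z_2)$. The set $M\times\{0\}$ is open in $O_2$.

Among the five orbits, $O_1$ is the one whose two binary forms have no common zero, so it is given by $z_1z_2\ne0$. The members of rank one are then $B_2+tB_1$ with $t=-z_0\pm2\sqrt{z_1z_2}$. Thus $\mc{M}$ is generated by $\sqrt{z_1z_2}$, and case (1) of Lemma \ref{lem:models} applies.
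\end{proof}

\subsection{The two minimal parameters}

\begin{thm}\label{thm:no-min} There is an irreducible unipotent representation $\pi$ of the split group $F_4(F)$ such that $\Psi(\pi)$ has exactly two minimal elements.
\end{thm}
\begin{proof} The Fourier transform of $\mc{Q}$ is a simple equivariant perverse sheaf on $V$. As $Z(\wh{G})$ is trivial, it equals $\mc{P}_\pi$ for an irreducible unipotent representation $\pi$ of $G(F)$. By Lemma \ref{lem:F4-arthur} there are Arthur parameters $\psi_1$ and $\psi_2$ with orbits $C_1$ and $C_2$. By \S\ref{ss:fourier}, Lemma \ref{lem:duals} and Proposition \ref{prop:SS-Q} we have
\begin{equation*}
    \Lambda_{C_i}=\Lambda_{O_i}\subseteq\Ss(\mc{Q})=\Ss(\mc{P}_\pi),
\end{equation*}
so $\psi_1$ and $\psi_2$ lie in $\Psi(\pi)$. They are incomparable by Lemma \ref{lem:incomparable}.

Let $\psi$ be any element of $\Psi(\pi)$. As $\mc{Q}$ is supported on $\mc{X}$, we have $C_\psi=O^\ast$ for an orbit $O$ in $\mc{X}$. By Lemma \ref{lem:duals} either $\psi\geqslant\psi_1$ or $\psi\geqslant\psi_2$. Hence the minimal elements of $\Psi(\pi)$ are exactly $\psi_1$ and $\psi_2$.
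\end{proof}

\section{Inner forms of general linear groups}

In this section we prove Theorem \ref{thmi:tilings}. Fix a central division algebra $D$ over $F$ of dimension $d^2>1$. We write $\times$ for normalized parabolic induction, and $|\cdot|$ for the absolute value of the reduced norm.

\subsection{Packets and transfer formulas}

An Arthur parameter for $\GL_m(D)$ is a representation $\psi=\bigoplus_i\rho_i\boxtimes S_{a_i}\boxtimes S_{b_i}$ of dimension $md$, where the $\rho_i$ are irreducible bounded representations of $W_F$. Let $\pi_\psi$ be the representation of $\GL_{md}(F)$ with $L$-parameter $\phi_\psi$. Let $\LJ$ be the Jacquet--Langlands transfer from virtual representations of $\GL_{md}(F)$ to those of $\GL_m(D)$. By \cite{Bad}, $\LJ(\pi_\psi)$ is zero or equals $\pm\pi$ for an irreducible unitary representation $\pi$. In the first case $\Pi_\psi$ is empty. In the second case $\Pi_\psi=\{\pi\}$, and we write $\psi\rightsquigarrow\pi$. This is the local transfer which governs the discrete automorphic spectrum (see \cite[Theorem 5.1]{Bad}).

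\begin{rem} The $L$-parameter $\phi_\psi$ is not required to be relevant for $\GL_m(D)$. It is not relevant even for $\psi=1\boxtimes S_1\boxtimes S_{md}$, the local parameter of the trivial automorphic representation.
\end{rem}

Let $\rho$ be an irreducible bounded representation of $W_F$, and put $s=s_\rho=d/\gcd(d,\dim\rho)$. For $x\geqslant1$ let $\delta$ be the discrete series representation, of a general linear group over $D$, with $L$-parameter $\rho\boxtimes S_{sx}$. For $y\geqslant1$ let $u_\rho(x,y)$ be the Langlands quotient of
\begin{equation*}
    \delta|\cdot|^{s(y-1)/2}\times\delta|\cdot|^{s(y-3)/2}\times\cdots\times\delta|\cdot|^{-s(y-1)/2}.
\end{equation*}
For $1\leqslant r\leqslant s$ define the \emph{block}
\begin{equation*}
    w_\rho(x,y;r):=\prod_{i=1}^ru_\rho(x,y)|\cdot|^{i-(r+1)/2}.
\end{equation*}
If $xyr=0$, we read $w_\rho(x,y;r)$ as an empty product. We rely on the following two known results.

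\begin{thm}[{\cite{Tad90}, \cite{Sec} and \cite{BHLS}}]\label{thm:unitary} Every product of representations of the forms $u_\rho(x,y)$ and $u_\rho(x,y)|\cdot|^\alpha\times u_\rho(x,y)|\cdot|^{-\alpha}$, with $0<\alpha<s_\rho/2$, is irreducible and unitary. Such a product determines its factors up to order.
\end{thm}

\begin{thm}[{\cite{Tad06} and \cite[\S3]{Bad}}]\label{thm:transfer} The packet $\Pi_\psi$ is non-empty if and only if, for every irreducible summand $\rho\boxtimes S_a\boxtimes S_b$ of $\psi$, the integer $s_\rho$ divides $a$ or $b$. In this case its member is the product of the representations attached to the summands. For $x\geqslant1$, $y\geqslant0$ and $0\leqslant r<s$ with $sy+r\geqslant1$, these are given by
\begin{align*}
    \rho\boxtimes S_{sx}\boxtimes S_{sy+r}&\rightsquigarrow w_\rho(x,y+1;r)\times w_\rho(x,y;s-r),\\
    \rho\boxtimes S_{sy+r}\boxtimes S_{sx}&\rightsquigarrow w_\rho(y+1,x;r)\times w_\rho(y,x;s-r).
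\end{align*}
\end{thm}

\begin{lem}\label{lem:blocks} A product of blocks is irreducible, and it determines the multiplicity of each block in it.
\end{lem}
\begin{proof} The exponents $i-(r+1)/2$ are symmetric about $0$ and have absolute value less than $s/2$. By Theorem \ref{thm:unitary} the product is irreducible, and for each $(\rho,x,y)$ it determines the number $N(\alpha)$ of factors $u_\rho(x,y)|\cdot|^\alpha$. The multiplicity of $w_\rho(x,y;r)$ is then $N(\frac{r-1}{2})-N(\frac{r+1}{2})$.
\end{proof}

\subsection{Domino tilings}

\begin{defn} A \emph{cell} is an element of $\Z_{\geqslant1}^2$. A \emph{domino} is a set $\{(x,y),(x,y+1)\}$ with $x\geqslant1$ and $y\geqslant0$, or a set $\{(x,y),(x+1,y)\}$ with $x\geqslant0$ and $y\geqslant1$. Let $\mu\colon\Z_{\geqslant1}^2\to\Z_{\geqslant0}$ be finitely supported. A \emph{tiling} of $\mu$ is a finite multiset of dominoes which covers each cell $c$ exactly $\mu(c)$ times. We denote the set of tilings of $\mu$ by $\mc{T}(\mu)$.
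\end{defn}

No condition is imposed on the coordinate axes, so a domino may stick out of the quadrant. If $\mu$ is the indicator function of a finite subset of $\Z_{\geqslant2}^2$, then $\mc{T}(\mu)$ is the set of domino tilings of that subset in the usual sense.

Fix $\rho$ and an integer $t$ with $1\leqslant t\leqslant s-1$. Set $r_t(x,y)=t$ if $x+y$ is even, and $r_t(x,y)=s-t$ if $x+y$ is odd. To a domino $\Delta$ we attach the irreducible parameter
\begin{equation*}
    \psi_{\rho,t}(\Delta):=\begin{cases}
    \rho\boxtimes S_{sx}\boxtimes S_{sy+r_t(x,y+1)} & \text{if }\Delta=\{(x,y),(x,y+1)\},\\
    \rho\boxtimes S_{sx+r_t(x+1,y)}\boxtimes S_{sy} & \text{if }\Delta=\{(x,y),(x+1,y)\}.
    \end{cases}
\end{equation*}
Suppose that $\pi$ is a product of blocks. Let $\mu_{\rho,t}(x,y)$ be the multiplicity of $w_\rho(x,y;r_t(x,y))$ in $\pi$. Let $\psi_0$ be the sum of one copy of $\rho\boxtimes S_{s_\rho x}\boxtimes S_{s_\rho y}$ for each block of $\pi$ of the form $w_\rho(x,y;s_\rho)$.

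\begin{thm}\label{thm:tilings} Let $\pi$ be an irreducible representation of $\GL_m(D)$. If $\pi$ is not a product of blocks, then $\Psi(\pi)$ is empty. Otherwise, there is a bijection
\begin{equation*}
    \prod_\rho\prod_{t=1}^{s_\rho-1}\mc{T}(\mu_{\rho,t})\longrightarrow\Psi(\pi),\qquad (T_{\rho,t})\longmapsto\psi_0\oplus\bigoplus_{\rho,t}\ \bigoplus_{\Delta\in T_{\rho,t}}\psi_{\rho,t}(\Delta).
\end{equation*}
\end{thm}
\begin{proof} The first claim is immediate from Theorem \ref{thm:transfer}. For the second, note that for each $(x,y)$ the map $t\mapsto r_t(x,y)$ permutes $\{1,\ldots,s-1\}$. Hence every block $w_\rho(x,y;r)$ with $r<s$ equals $w_\rho(x,y;r_t(x,y))$ for a unique $t$. Likewise, by division with remainder, every $\rho\boxtimes S_a\boxtimes S_b$ with exactly one of $a$ and $b$ divisible by $s$ equals $\psi_{\rho,t}(\Delta)$ for a unique pair $(t,\Delta)$.

A parameter $\psi$ with non-empty packet can therefore be written uniquely as
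\begin{equation*}
    \psi=\psi'\oplus\bigoplus_{\rho,t}\ \bigoplus_{\Delta\in T_{\rho,t}}\psi_{\rho,t}(\Delta),
\end{equation*}
where $\psi'$ is a sum of parameters $\rho\boxtimes S_{s_\rho x}\boxtimes S_{s_\rho y}$ and the $T_{\rho,t}$ are finite multisets of dominoes. The values of $r_t$ at the two points of a domino add up to $s$. So Theorem \ref{thm:transfer} gives
\begin{equation*}
    \rho\boxtimes S_{sx}\boxtimes S_{sy}\rightsquigarrow w_\rho(x,y;s),\qquad \psi_{\rho,t}(\Delta)\rightsquigarrow\prod_{(x,y)\in\Delta}w_\rho(x,y;r_t(x,y)),
\end{equation*}
where points on the axes contribute nothing. By Lemma \ref{lem:blocks} we have $\psi\rightsquigarrow\pi$ if and only if $\psi'=\psi_0$ and each $T_{\rho,t}$ is a tiling of $\mu_{\rho,t}$.
\end{proof}

\begin{eg} Let $d=2$ and let $R\subseteq\Z_{\geqslant2}^2$ be finite. The number of Arthur packets containing $\prod_{(x,y)\in R}u_1(x,y)$ is the number of domino tilings of $R$. For an Aztec diamond of order $n$ this is $2^{n(n+1)/2}$, by \cite{EKLP}.
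\end{eg}

\begin{cor}\label{cor:hall} An irreducible representation $\pi$ of $\GL_m(D)$ lies in an Arthur packet if and only if it is a product of blocks and
\begin{equation*}
    \sum_{c\in R}\mu_{\rho,t}(c)\leqslant\sum_{c\in\partial R}\mu_{\rho,t}(c)
\end{equation*}
for all $(\rho,t)$ and all finite sets $R\subseteq\Z_{\geqslant2}^2$ on which $x+y$ has constant parity. Here $\partial R$ is the set of cells adjacent to a cell of $R$.
\end{cor}
\begin{proof} Fix $\mu=\mu_{\rho,t}$. Form the graph with $\mu(c)$ vertices over each cell $c$, in which vertices over adjacent cells are joined. It is bipartite, with sides given by the parity of $x+y$. A cell outside $\Z_{\geqslant2}^2$ can be covered any number of times by a domino meeting an axis. So $\mc{T}(\mu)$ is non-empty if and only if some matching covers all vertices over $\Z_{\geqslant2}^2$. By the Mendelsohn--Dulmage theorem this may be checked for the two sides separately, and for each side Hall's theorem gives the stated inequalities (see \cite[Chapter 1]{LP} for both theorems).
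\end{proof}

\subsection{Pairwise incomparable parameters}

\begin{cor}\label{cor:antichain} For every $k\geqslant1$ there is an irreducible unitary representation $\pi$ of $\GL_{4dk}(D)$ such that $\Psi(\pi)$ consists of $2^k$ pairwise incomparable parameters.
\end{cor}
\begin{proof} Let $\chi$ be a unitary character of $W_F$, so that $s_\chi=d$. Put
\begin{equation*}
    \pi_\chi:=w_\chi(2,2;1)\times w_\chi(1,2;d-1)\times w_\chi(2,1;d-1),
\end{equation*}
which is a representation of $\GL_{4d}(D)$. Here $\psi_0=0$, the function $\mu_{\chi,1}$ is the indicator function of $\{(2,2),(1,2),(2,1)\}$, and all other $\mu_{\rho,t}$ vanish. In a tiling, the cell $(2,2)$ is paired with $(2,1)$ or with $(1,2)$, and the remaining cell is paired with its unique neighbor on an axis. By Theorem \ref{thm:tilings}, $\Psi(\pi_\chi)$ consists of
\begin{align*}
    \psi_\chi&=(\chi\boxtimes S_{2d}\boxtimes S_{d+1})\oplus(\chi\boxtimes S_{d-1}\boxtimes S_{2d}),\\
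    \psi'_\chi&=(\chi\boxtimes S_{d+1}\boxtimes S_{2d})\oplus(\chi\boxtimes S_{2d}\boxtimes S_{d-1}).
\end{align*}
Let $N$ and $N'$ be their monodromy operators. A summand $\chi\boxtimes S_a\boxtimes S_b$ contributes $b$ Jordan blocks of size $a$. Since $d+1<2d$, we find
\begin{equation*}
    \rk N=4d^2-3d-1<4d^2-3d+1=\rk N',\qquad \rk N^{2d-1}=d+1>d-1=\rk (N')^{2d-1}.
\end{equation*}
Ranks cannot increase on the boundary of an orbit, so $\psi_\chi$ and $\psi'_\chi$ are incomparable.

Now take distinct unitary characters $\chi_1,\ldots,\chi_k$, and set $\pi=\pi_{\chi_1}\times\cdots\times\pi_{\chi_k}$. By Theorem \ref{thm:tilings}, $\Psi(\pi)$ consists of the $2^k$ sums obtained by choosing $\psi_{\chi_i}$ or $\psi'_{\chi_i}$ for each $i$. Let $\lambda$ be their common infinitesimal parameter. For each $i$, the sum of the isotypic parts of $\lambda$ for the characters $\chi_i\|\cdot\|^\alpha$, with $\alpha$ real, is preserved by $H_\lambda$ and $V_\lambda$. If two elements of $\Psi(\pi)$ differ at the index $i$, then the above comparison of ranks on this summand shows that they are incomparable.
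\end{proof}

\end{document}
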